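\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newdefinition{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rr}{\overline{\rho}}
\newcommand{\PH}{\overline{\Phi}_\alpha}
\newcommand{\RA}{\mathcal{R}_{-\alpha}}
\newcommand{\Bb}{\mathcal{B}}
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}

\title{Extremes of heavy-tailed L\'evy-driven random fields over arbitrary index sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

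\begin{abstract}
We study the supremum of a moving average on $\Rd$ driven by a L\'evy basis with regularly varying L\'evy measure. Assuming only that the field is locally bounded above, we show that the probability of exceeding a high level on a set is asymptotically the probability that a single jump exceeds it, uniformly over all bounded sets. Hence the supremum has a Fr\'echet limit along every sequence of sets whose covering numbers diverge. Under an integrability condition on the kernel, we characterize the sequences for which the volume gives the correct norming, extend the uniform approximation to subexponential L\'evy measures, and prove that regular variation is necessary for a Fr\'echet limit. The volume norming and the necessity of regular variation can both fail at the critical integrability exponent.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this paper is the supremum $M_B=\sup_{v\in B}X_v$ of a L\'evy-driven moving average
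\begin{equation}\label{eq:X}
  X_v=\int_\Rd f(v-u)\Lambda(\dd u),\qquad v\in\Rd .
\end{equation}
Here $\Lambda$ is a stationary L\'evy basis with L\'evy measure $\rho$. In the main case the tail $\rr(x)=\rho((x,\infty))$ is regularly varying of index $-\alpha<0$.

R{\o}nn-Nielsen and Stehr \cite{RS} proved two limit theorems for such fields, with kernels normalized by $0\le f\le f(0)=1$. For a fixed bounded set $B$,
\begin{equation}\label{eq:oldtail}
  \PP(M_B>x)\sim\rr(x)\int_\Rd\sup_{v\in B}f^\alpha(v-u)\,\dd u\qquad\text{as }x\to\infty ,
\end{equation}
and for growing sets $C_n$ and constants $a_n$ with $\abs{C_n}\rr(a_n)\to1$,
\begin{equation}\label{eq:oldlimit}
  \PP(M_{C_n}\le a_nx)\to\Phi_\alpha(x)=\exp(-x^{-\alpha}),\qquad x>0 .
\end{equation}
Their kernel is lower semi-continuous and has a radially decreasing majorant in $L^\gamma$, where $\gamma<\alpha$ and $\gamma\le1$. The large negative jumps have a moment of order $\gamma$, and either $f$ is H\"older continuous or $\Lambda$ has finite variation. The sets $C_n$ are connected unions of a fixed number of convex bodies, subject to bounds on their intrinsic volumes.

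Our first aim is to obtain both results from one statement that needs none of these conditions. Let $H_B(x)$ be the expected number of jumps of $\Lambda$ whose own contribution to the field exceeds $x$ somewhere in $B$. We prove that, whenever the field is locally bounded above,
\begin{equation}\label{eq:intro}
  \PP(M_B>x)\sim1-\exp(-H_B(x))\qquad\text{as $x\to\infty$, uniformly over all bounded }B\neq\emptyset .
\end{equation}
Local boundedness above is already necessary for \eqref{eq:oldlimit} on cubes, so it cannot be weakened. It follows from \eqref{eq:intro} that $M_{C_n}$ has a Fr\'echet limit as soon as the number of unit cubes needed to cover $C_n$ tends to infinity. The sets may be disconnected, discrete or of lower dimension. The kernel may also change sign if the left tail of $\rho$ is regularly varying with the same index.

Our second aim is to find the exact scope of \eqref{eq:oldlimit}. Suppose that the local supremum of the kernel lies in $L^\gamma$ for some $\gamma<\alpha$. We show that the norming by volume is correct if and only if a unit neighborhood of $C_n$ has asymptotically the same volume as $C_n$. We also prove a converse: for an arbitrary L\'evy basis and $f\ge0$, a Fr\'echet limit of the rescaled suprema over cubes forces $\rr$ to be regularly varying. An example shows that neither statement extends to $\gamma=\alpha$. Finally, \eqref{eq:intro} holds for subexponential L\'evy measures under a corresponding integrability condition.

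For $d=1$, Fr\'echet limits were obtained by Rootz\'en \cite{Rootzen} for stable moving averages and by Fasen \cite{Fasen05} for regularly varying mixed moving averages. Gumbel limits for subexponential L\'evy measures are found in \cite{Fasen06} for $d=1$ and in \cite{SR} for fields. Passeggeri and Wintenberger \cite{PW} treat regularly varying fields on $\ZZ^d$ over general index sets, under mixing and anti-clustering conditions and assuming that the local patterns of the sets have limiting frequencies. For one fixed set and a field bounded on both sides, \eqref{eq:intro} can be deduced from Rosi\'nski and Samorodnitsky \cite{RosSam}; the point here is the uniformity. Inverse problems for the marginal tail of a stochastic integral are studied in \cite{JMRS}.

The closest precedent for our method is the work of Samorodnitsky \cite{Sam1,Sam2} on symmetric stable processes; see \cite{Roy} for fields. The ideas of norming by an integral of the supremum of the kernel, and of excluding two large terms at one site by a union bound, come from there. In place of a series representation we use a one-sided form of the stopping time argument of Hoffmann-J{\o}rgensen \cite{HJ}. The resulting inequalities hold for every L\'evy measure, which is what makes the converse accessible.

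Section~\ref{sec:main} contains the definitions and the statements. The inequalities are proved in Section~\ref{sec:ineq}, and the geometric estimates in Section~\ref{sec:geometry}. Section~\ref{sec:tail} gives the uniform approximations, and Section~\ref{sec:extreme} the limit theorems, the converse and the counterexample.

\section{Definitions and main results}\label{sec:main}

We write $\abs{A}$ or $m(A)$ for Lebesgue measure, $\norm{h}$ for the essential supremum of a function $h\ge0$, and $U_r(A)=\{u:\dist(u,A)<r\}$. Let $Q=[0,1)^d$, and call the sets $j+Q$, $j\in\ZZ^d$, \emph{cells}. The family of non-empty bounded subsets of $\Rd$ is denoted by $\Bb$, and $N(B)$ is the number of cells that meet $B$. The class of functions regularly varying at infinity with index $-\alpha$ is $\RA$, and $\Rightarrow$ denotes convergence in distribution. Standard facts on regular variation and subexponentiality can be found in \cite{EKM}.

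Throughout, $\Lambda$ is an infinitely divisible, independently scattered random measure with
\[
  \log\EE\e^{i\lambda\Lambda(A)}=\abs{A}\Bigl(i\lambda a-\tfrac12\lambda^2\theta+\int_\R\bigl(\e^{i\lambda z}-1-i\lambda z\mathbf 1_{[-1,1]}(z)\bigr)\rho(\dd z)\Bigr),
\]
and $f:\Rd\to\R$ is a Borel function for which \eqref{eq:X} exists in the sense of \cite{RR}. The field is then stationary. For finite $B$ the vector $(X_v)_{v\in B}$ is infinitely divisible, and its L\'evy measure $\nu_B$ is, off the origin, the image of $m\otimes\rho$ under $(u,z)\mapsto(zf(v-u))_{v\in B}$.

Any family of measurable functions on a $\sigma$-finite measure space has a least almost everywhere upper bound, which is the supremum of a countable subfamily. We understand
\[
  M_B=\sup_{v\in B}X_v\qquad\text{and}\qquad h_B(u)=\sup_{v\in B}h(v-u)
\]
in this sense. Thus $M_B$ is the supremum of a separable version of $(X_v)_{v\in B}$, and $h_B$ is the pointwise supremum when $B$ is countable or $h$ is lower semi-continuous. We call $X$ \emph{locally bounded above} if $M_Q<\infty$ almost surely. If this fails, then $\PP(M_C=\infty)\ge\PP(M_Q=\infty)>0$ for every $C$ containing a translate of $Q$, and there is no limit theorem along such sets.

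Let $f^\pm$ be the positive and negative parts of $f$, and put $\rr_+=\rr$ and $\rr_-(x)=\rho((-\infty,-x))$. With $x/0=\infty$ and $x/\infty=0$, define for $x>0$
\begin{equation}\label{eq:H}
  H_B(x)=\int_\Rd\Bigl[\rr_+\Bigl(\frac{x}{f_B^+(u)}\Bigr)+\rr_-\Bigl(\frac{x}{f_B^-(u)}\Bigr)\Bigr]\dd u,
  \qquad
  K(x)=\rr_+\Bigl(\frac{x}{\norm{f^+}}\Bigr)+\rr_-\Bigl(\frac{x}{\norm{f^-}}\Bigr),
\end{equation}
where $f_B^\pm=(f^\pm)_B$. If $f\ge0$ and $\norm{f}=1$, then $K=\rr$.

\begin{assumption}\label{ass:rv}
We have $\rr\in\RA$ for some $\alpha>0$, and $\norm{f^+}>0$. Unless $f\ge0$, the left tail $\rr_-$ either belongs to $\RA$ or vanishes eventually.
\end{assumption}

For $f\ge0$ this places no restriction on the Gaussian part, the small jumps or the negative jumps. The first two theorems are our main results.

\begin{theorem}\label{thm:uniform}
Let Assumption~\ref{ass:rv} hold, and let $X$ be locally bounded above. Then
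\begin{equation}\label{eq:uniform}
  \lim_{x\to\infty}\ \sup_{B\in\Bb}\ \abs[\bigg]{\frac{\PP(M_B>x)}{1-\exp(-H_B(x))}-1}=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:frechet}
Let Assumption~\ref{ass:rv} hold, let $X$ be locally bounded above, and let $(C_n)$ be any sequence in $\Bb$. There are constants $b_n\to\infty$ with
\begin{equation}\label{eq:frechet}
  M_{C_n}/b_n\Rightarrow\Phi_\alpha
\end{equation}
if and only if $N(C_n)\to\infty$. In that case, positive constants $b_n$ satisfy \eqref{eq:frechet} if and only if $H_{C_n}(b_n)\to1$.
\end{theorem}

In \cite[Theorem~4]{RS} independent fields are added to $X$, under moment conditions of order greater than $\alpha$ together with either ergodicity or control of the lower tail. The exact condition is the following.

\begin{theorem}\label{thm:perturb}
In the setting of Theorem~\ref{thm:uniform}, let $Y$ be a stationary field independent of $X$. If
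\begin{equation}\label{eq:Y}
  \PP\bigl(\sup_{v\in Q}Y_v>x\bigr)=o(K(x))\qquad\text{as }x\to\infty,
\end{equation}
then Theorems~\ref{thm:uniform} and \ref{thm:frechet} hold for the suprema of $X+Y$, with the same $H_B$. If $H_Q=O(K)$, then \eqref{eq:Y} is also necessary for \eqref{eq:uniform} to hold for $X+Y$.
\end{theorem}

The function $H_B$ simplifies when the kernel decays sufficiently fast relative to $\rr$.

\begin{assumption}\label{ass:int}
We have $0\le f\le1$ and $\norm{f}=1$. There are $\gamma,c>0$ such that $f_Q\in L^\gamma(\Rd)$ and
\begin{equation}\label{eq:potter}
  0<\rr(tx)\le c\,t^{-\gamma}\rr(x)\qquad\text{for all }t,x\ge1 .
\end{equation}
\end{assumption}

This assumption implies $H_Q=O(K)$. If $\rr\in\RA$, then \eqref{eq:potter} holds for every $\gamma\in(0,\alpha)$ by Potter's bounds. If $x^\alpha\rr(x)$ has a finite positive limit, as for stable and Pareto tails, Assumption~\ref{ass:int} is merely a normalization of a kernel $f\ge0$. Indeed, local boundedness above then makes $f$ bounded and $f_Q\in L^\alpha$, by Lemma~\ref{lem:H} below.

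\begin{theorem}\label{thm:volume}
Let Assumptions~\ref{ass:rv} and \ref{ass:int} hold, and let $X$ be locally bounded above.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Uniformly in $B\in\Bb$, $H_B(x)\sim\rr(x)\int_\Rd f_B^\alpha(u)\,\dd u$ as $x\to\infty$.
\item Let $f$ be lower semi-continuous with $f(0)=1$, let $C_n\in\Bb$ be Borel sets with $\abs{C_n}\to\infty$, and let $\abs{C_n}\rr(a_n)\to1$. Then \eqref{eq:oldlimit} holds if and only if
\begin{equation}\label{eq:vanhove}
  \abs{U_1(C_n)}/\abs{C_n}\to1 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
The fields of \cite{RS} satisfy Assumptions~\ref{ass:rv} and \ref{ass:int}, and they are locally bounded by \cite[Lemmas~3--5]{RS}. The index sets used there satisfy \eqref{eq:vanhove} by Steiner's formula, so \eqref{eq:oldtail} and \eqref{eq:oldlimit} are recovered. Further criteria that give local boundedness when $d=1$ are found in \cite{GKS}.
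\end{example}

\begin{example}
Let $\Lambda$ be centered with finite variance and $\rr\in\RA$, $\alpha>2$. Let $f(u)=(1+\abs{u}^2)^{-\kappa/2}$ with $d/2<\kappa\le d$. This long memory kernel is not integrable and is therefore excluded in \cite{RS}. All its derivatives are in $L^2$, so $X$ has a continuous version by Sobolev's embedding theorem. Theorems~\ref{thm:uniform}--\ref{thm:volume} apply, with $\gamma=2$.
\end{example}

\begin{example}
In Theorem~\ref{thm:volume}, take $f(u)=\e^{-\abs{u}^2}$ and $C_n=[0,n]^k\times\{0\}^{d-k}$ with $1\le k<d$. These sets have volume zero, and \eqref{eq:frechet} holds when $(\pi/\alpha)^{(d-k)/2}n^k\rr(b_n)\to1$.
\end{example}

We call $\rho$ \emph{subexponential} if $\PP(Z_1+Z_2>x)\sim2\PP(Z_1>x)$ for independent $Z_1,Z_2$ distributed as the normalized restriction of $\rho$ to $(1,\infty)$.

\begin{theorem}\label{thm:subexp}
Let $\rho$ be subexponential, let Assumption~\ref{ass:int} hold, and let $X$ be locally bounded above. Then \eqref{eq:uniform} holds. If $f$ and $(C_n)$ are as in Theorem~\ref{thm:volume}(ii) and \eqref{eq:vanhove} holds, then $\PP(M_{C_n}\le x_n)\to\e^{-\tau}$ whenever $\abs{C_n}\rr(x_n)\to\tau\in(0,\infty)$.
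\end{theorem}

A subexponential tail in the Gumbel domain of attraction is rapidly varying and satisfies \eqref{eq:potter} for every $\gamma$. Theorem~\ref{thm:subexp} thus gives Gumbel limits as in \cite{SR} for all sets satisfying \eqref{eq:vanhove}. Subexponentiality cannot be dropped: for $\Lambda\ge0$, $f=\mathbf 1_Q$ and $B=\{0\}$, it is equivalent to $\PP(M_B>x)\sim H_B(x)$ by \cite[Theorem~1]{EGV}.

In the converse, nothing is assumed about the L\'evy basis, and the kernel may change sign.

\begin{theorem}\label{thm:converse}
Let $0<\gamma<\alpha$ and $\abs{f}_Q\in L^\gamma(\Rd)$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are constants $a_n>0$ with $M_{nQ}/a_n\Rightarrow\Phi_\alpha$.
\item The field $X$ is locally bounded above, and $K\in\RA$.
\end{enumerate}
In that case one may take any $a_n$ with $n^dK(a_n)\to1$.
\end{theorem}

The last theorem shows that the range $\gamma<\alpha$ is optimal, and that the implicit norming in Theorem~\ref{thm:frechet} is needed even for intervals.

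\begin{theorem}\label{thm:example}
Let $d=1$ and $0<\alpha<1$. There is a lower semi-continuous kernel with $0\le f\le f(0)=1$ and $f_Q\in L^\alpha(\R)$ such that each of the following occurs for a suitable compound Poisson basis, with $X$ locally bounded.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\rr\in\RA$, but $M_{nQ}/a_n$ is not tight when $n\rr(a_n)\to1$.
\item $M_{nQ}/b_n\Rightarrow\Phi_\alpha$ for some constants $b_n$, but $\rr$ is not regularly varying.
\end{enumerate}
\end{theorem}

\section{Inequalities for the supremum}\label{sec:ineq}

Neither assumption is used in this section. Write
\[
  p_B(x)=\PP(M_B>x),\qquad q(y)=\PP(X_0<-y),\qquad G(\lambda)=1-\e^{-\lambda}.
\]
Both $p_B(x)$ and $H_B(x)$ are the suprema of their values over finite subsets of $B$. Both are translation invariant and subadditive in $B$.

For finite $B$ we have $H_B(x)=\nu_B(\{w:\max_vw_v>x\})<\infty$, and we write $H_B(\dd a)$ for the measure on $(0,\infty)$ with this tail. Let $\xi$ be a L\'evy process in $\R^B$ with $\xi(1)$ distributed as $(X_v)_{v\in B}$. The Mecke formula \cite[Theorem~4.1]{LP}, applied to the jumps of $\xi$, states that for measurable $\Psi\ge0$,
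\begin{equation}\label{eq:mecke}
  \EE\sum_{t\le1:\,\Delta\xi(t)\ne0}\Psi\bigl(t,\Delta\xi(t),\xi(1)-\Delta\xi(t)\bigr)=\int_0^1\!\!\int\EE\Psi(t,w,\xi(1))\,\nu_B(\dd w)\,\dd t .
\end{equation}
The law of each coordinate $\xi_v$ is determined by that of $X_0$. We can therefore fix $c_0>0$, independent of $B$ and $v$, such that
\begin{equation}\label{eq:c0}
  \PP\bigl(\inf_{t\le1}\xi_v(t)>-c_0\bigr)\ge\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:lower}
For all $B\in\Bb$, all $x,y>0$ and all finite $\lambda\in[0,H_B(x)]$,
\[
  p_B(x-y)\ge G(\lambda)-\lambda q(y).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $B$ is finite and $\lambda>0$. Consider the jumps $w$ of $\xi$ that occur before time $\lambda/H_B(x)$ and satisfy $\max_vw_v>x$. Their number is Poisson with mean $\lambda$, so there is at least one with probability $G(\lambda)$. Let $v(w)$ be the first coordinate at which $w$ is maximal. If $w$ is such a jump and $\max_v\xi_v(1)\le x-y$, then $(\xi(1)-w)_{v(w)}<-y$. By \eqref{eq:mecke}, the expected number of the jumps considered that have this last property is $\lambda q(y)$.
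\end{proof}

\begin{lemma}\label{lem:upper}
Let the finite set $B$ be partitioned into non-empty sets $A_j$. Let $k\in\NN$, $y>0$, $0<s\le t$ and $x\ge(k-1)s+k(y+c_0)$. Then
\begin{equation}\label{eq:upper}
  p_B(x)\le G(H_B(t))+\sum_j\Bigl[\bigl(2p_{A_j}(y)\bigr)^k+\int_{(s,t]}p_{A_j}(x-a)\,H_{A_j}(\dd a)\Bigr].
\end{equation}
Consequently, for all $B\in\Bb$, $s>0$ and $y\ge2c_0$,
\begin{equation}\label{eq:HJ}
  p_B(s+3y)\le G(H_B(s))+4\min\bigl\{p_B(y)^2,\ N(B)p_Q(y)^2\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $A\subseteq B$ put $S_A=\max_{v\in A}\xi_v(1)$ and $J_A=\sup_{r\le1}\max_{v\in A}\Delta\xi_v(r)$. Then $\PP(J_B>t)=G(H_B(t))$. It remains to bound $\PP(S_A>x,\,J_A\le t)$ for $A=A_j$.

If $S_A>x$ and $s<J_A\le t$, there is a jump $w$ with $a=\max_{v\in A}w_v\in(s,t]$ and $\max_{v\in A}(\xi(1)-w)_v>x-a$. By \eqref{eq:mecke}, the probability of this is at most the integral in \eqref{eq:upper}.

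For the case $J_A\le s$, define $\tau_0=0$ and
\[
  \tau_{i+1}=\inf\bigl\{r>\tau_i:\max_{v\in A}(\xi_v(r)-\xi_v(\tau_i))>y+c_0\bigr\}.
\]
On $\{\tau_1\le1\}$, right-continuity gives $\xi_v(\tau_1)\ge y+c_0$ for some $v\in A$. By the strong Markov property and \eqref{eq:c0}, the first such coordinate exceeds $y$ at time $1$ with conditional probability at least $1/2$. Hence $\PP(\tau_1\le1)\le2p_A(y)$, and the strong Markov property gives $\PP(\tau_k\le1)\le(2p_A(y))^k$.

Suppose that $\tau_k>1$ and $J_A\le s$. Each coordinate in $A$ increases by at most $y+c_0+s$ over each of the at most $k-1$ intervals $(\tau_i,\tau_{i+1}]\subseteq(0,1]$, and by at most $y+c_0$ over the rest of $(0,1]$. Thus $S_A\le x$, and \eqref{eq:upper} follows.

For finite $B$, \eqref{eq:HJ} is the case $k=2$, $t=s$, with either the trivial partition or the partition by cells. For general $B$, take the supremum over finite subsets.
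\end{proof}

\begin{lemma}\label{lem:apriori}
Let $X$ be locally bounded above, and let $V\in\RA$ be non-increasing. If $H_Q=O(V)$, then $p_Q=O(V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:HJ}, $p_Q(4x)\le H_Q(x)+4p_Q(x)^2$ for large $x$. Since $p_Q(x)\to0$ and $V(x)/V(4x)\to4^\alpha$, the ratio $r=p_Q/V$ satisfies $r(4x)\le c+r(x)/2$ for some $c$ and all $x\ge x_0$. It is bounded on $[x_0,4x_0]$, and hence on $[x_0,\infty)$ by induction.
\end{proof}

\section{The geometry}\label{sec:geometry}

We first compare suprema of the kernel with the covering number.

\begin{lemma}\label{lem:cover}
Let $h:\Rd\to[0,\infty)$ be a Borel function.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $0<s<\norm{h}$, there is $c>0$ with $\abs{\{h_B>s\}}\ge cN(B)$ for all $B\in\Bb$. Moreover, $\abs{\{h_Q>s\}}\ge2^{-d}$.
\item If $h_Q\in L^\gamma$ for some $\gamma>0$, then $\norm{h}<\infty$, and each set $\{h>s\}$, $s>0$, is bounded up to a null set. Moreover, there is $r$ with $\abs{\{h_{nQ}=\norm{h}\}}\ge(n-2r)^d$ for $n>2r$.
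\item If $\psi\ge0$ is non-decreasing, $R\ge\sqrt d$ and $B\in\Bb$, then $N(B)\le\abs{U_{2R}(B)}\le(1+4R)^dN(B)$ and
\[
  \int_{U_{2R}(B)^c}\psi(h_B(u))\,\dd u\le N(B)\int_{U_R(Q)^c}\psi(h_Q(u))\,\dd u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<\norm{h}$, choose $E\subseteq\{h>s\}$ of positive measure and contained in one cell. Choose one point $v\in B$ in each cell that meets $B$. Then $h_B>s$ almost everywhere on each set $v-E$, and no point lies in more than $2^d$ of these sets. This gives the first claim of (i), with $c=2^{-d}\abs{E}$.

For a Borel set $B$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
  h_B(u)\ge\esssup_{B-u}h\qquad\text{for almost all }u .
\end{equation}
If $w\in\frac12\ZZ^d$ and $\esssup_{w+Q/2}h>s$, it follows that $h_Q>s$ almost everywhere on $-w+Q/2$. These cubes are disjoint and have volume $2^{-d}$. This proves the rest of (i) and the first two claims of (ii). Now choose $r$ such that the essential supremum of $h$ over $[-r,r]^d$ equals $\norm{h}$. By \eqref{eq:fubini}, $h_{nQ}=\norm{h}$ almost everywhere on $(r,n-r)^d$.

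For (iii), let $j+Q$ run through the cells meeting $B$. They lie in $U_{2R}(B)$ and their $2R$-neighborhoods cover it, which gives the volume bounds. Moreover $\psi(h_B(u))\le\sum_j\psi(h_Q(u-j))$ almost everywhere, and $u\notin U_{2R}(B)$ implies $u-j\notin U_R(Q)$ for each such $j$.
\end{proof}

The next lemma is a crude form of Kneser's inequality for parallel volumes \cite{Kneser}.

\begin{lemma}\label{lem:kneser}
For a Borel set $C\in\Bb$ and $0<r<R$,
\[
  \abs{U_R(C)\setminus C}\le\bigl(1+(2R/r)^d\bigr)\abs{U_r(C)\setminus C}.
\]
\end{lemma}

\begin{proof}
Let $u\in U_R(C)\setminus U_r(C)$, and let $v$ be a point of the closure of $C$ nearest to $u$. The point $w$ on the segment from $v$ to $u$ with $\abs{w-v}=r/2$ satisfies $\dist(w,C)=r/2$. Hence the open ball of radius $r/2$ about $w$ lies in $U_r(C)\setminus C$ and within distance $R$ of $u$. Integration over $u$ and Fubini's theorem give $(r/2)^d\abs{U_R(C)\setminus U_r(C)}\le R^d\abs{U_r(C)\setminus C}$.
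\end{proof}

\begin{lemma}\label{lem:volume}
Let Assumption~\ref{ass:int} hold, and let $f$ be lower semi-continuous with $f(0)=1$. If the Borel sets $C_n\in\Bb$ satisfy \eqref{eq:vanhove}, then $H_{C_n}(x)\sim\abs{C_n}\rr(x)$ as $n\to\infty$, uniformly in $x\ge1$.
\end{lemma}

\begin{proof}
We have $f_{C_n}=1$ on $C_n$. By \eqref{eq:potter} and Lemma~\ref{lem:cover}(iii),
\[
  \abs{C_n}\le\frac{H_{C_n}(x)}{\rr(x)}\le\abs{U_{2R}(C_n)}\Bigl(1+c\int_{U_R(Q)^c}f_Q^\gamma(u)\,\dd u\Bigr).
\]
Lemma~\ref{lem:kneser} gives $\abs{U_{2R}(C_n)}\sim\abs{C_n}$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Uniform tail behavior}\label{sec:tail}

From now on, $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant that depends neither on the index set nor on the level $x$. The following lemma is the reason why Theorem~\ref{thm:uniform} needs no integrability condition.

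\begin{lemma}\label{lem:H}
Let Assumption~\ref{ass:rv} hold, and let $X$ be locally bounded above. Then $\norm{f^+}<\infty$ and $K\in\RA$. For all large $x$ and all $B\in\Bb$,
\begin{equation}\label{eq:Hlower}
  N(B)K(x)\lesssim H_B(x)\le N(B)H_Q(x)<\infty ,
\end{equation}
and for every $t>0$,
\begin{equation}\label{eq:Hrv}
  \lim_{x\to\infty}\sup_{B\in\Bb}\abs[\Big]{\frac{H_B(tx)}{H_B(x)}-t^{-\alpha}}=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $H_Q(x)\ge\lambda>0$ for all $x$, then Lemma~\ref{lem:lower} with $y=x/2\to\infty$ gives $\PP(M_Q=\infty)\ge G(\lambda)$. Hence $H_Q(x)\to0$. The second claim of Lemma~\ref{lem:cover}(i), with $s\uparrow\norm{f^\pm}$, gives $H_Q\ge2^{-d}K$, so that $K(x)\to0$. Therefore $\norm{f^+}<\infty$, and $\norm{f^-}<\infty$ unless $\rr_-\equiv0$.

For each sign there are now two possibilities. Either its terms in \eqref{eq:H} vanish for all large $x$ and all $B$, or $0<\norm{f^\pm}<\infty$ and $\rr_\pm\in\RA$. The sign $+$ is of the second kind, so $K\in\RA$. Lemma~\ref{lem:cover}(i) with $s=\norm{f^\pm}/2$ gives $H_B(x)\gtrsim N(B)K(2x)$, and \eqref{eq:Hlower} follows.

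For a sign of the second kind and $\epsilon>0$, we have $\abs{\rr_\pm(tz)-t^{-\alpha}\rr_\pm(z)}\le\epsilon\rr_\pm(z)$ for all large $z$. Insert $z=x/f_B^\pm(u)\ge x/\norm{f^\pm}$ and integrate over $u$ to obtain \eqref{eq:Hrv}.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $H_{\{0\}}(x)>0$ for all $x$, and that for every $\epsilon>0$, all sufficiently large $x$ and all finite $B\in\Bb$,
\begin{equation}\label{eq:criterion}
  G(\lambda)-\epsilon\lambda\le p_B(x)\le G(H_B(x))+\epsilon H_B(x)\qquad\text{for }0\le\lambda\le H_B(x).
\end{equation}
Then \eqref{eq:uniform} holds.
\end{lemma}

\begin{proof}
Let $T\ge1$, and abbreviate $p=p_B(x)$ and $H=H_B(x)$. If $H\le T$, concavity gives $H\le TG(H)/G(T)\le2TG(H)$, so $\abs{p/G(H)-1}\le2\epsilon T$. If $H>T$, the choice $\lambda=T$ shows that $p$ and $G(H)$ both lie in $[1-\e^{-T}-\epsilon T,1]$. In both cases $\abs{p/G(H)-1}\le2(\epsilon T+\e^{-T})$. This bound passes from finite sets to all $B\in\Bb$. Choose $T$ large and then $\epsilon$ small.
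\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:uniform}}]
Let $\epsilon\in(0,1)$. By \eqref{eq:Hrv} there is $\delta\in(0,1)$ such that, for large $x$ and all $B$,
\begin{equation}\label{eq:delta}
  (1-\epsilon/2)H_B(x)\le H_B((1+\delta)x)\le H_B((1-\delta)x)\le(1+\epsilon/2)H_B(x).
\end{equation}
For $\lambda\le H_B(x)$, Lemma~\ref{lem:lower} gives $p_B(x)\ge G((1-\epsilon/2)\lambda)-\lambda q(\delta x)$. Since $G$ is $1$-Lipschitz and $q(\delta x)\to0$, the lower bound in \eqref{eq:criterion} follows.

By \eqref{eq:HJ} and \eqref{eq:delta},
\[
  p_B(x)\le G(H_B(x))+\frac\epsilon2H_B(x)+4N(B)p_Q(\delta x/3)^2 .
\]
We have $H_Q\in\RA$ by \eqref{eq:Hrv}, and so $p_Q=O(H_Q)$ by Lemma~\ref{lem:apriori}. Together with \eqref{eq:Hlower} this gives
\[
  N(B)p_Q(\delta x/3)^2\lesssim H_B(x)\,\frac{H_Q(x)^2}{K(x)} .
\]
The last fraction belongs to $\RA$ and hence tends to zero, even when $H_Q/K$ is unbounded. This proves \eqref{eq:criterion}, and Lemma~\ref{lem:criterion} applies.
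\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:subexp}}]
We use the standard facts that $\rr(z+y)\sim\rr(z)$ and $\e^{yz}\rr(z)\to\infty$ as $z\to\infty$, for each $y>0$. Let $B$ be finite, let $A_j$ be its non-empty intersections with the cells, and let $A$ denote any non-empty finite subset of a cell. By Lemma~\ref{lem:cover}(i) and \eqref{eq:potter}, for $x\ge1$ and $0<\delta\le1/2$,
\begin{align}
  H_B(x)&\gtrsim N(B)\rr(2x),\label{eq:s1}\\
  \int_{\{f_B\le\delta\}}\rr(x/f_B(u))\,\dd u&\lesssim N(B)\rr(2x)\int_\Rd\min\{f_Q(u),\delta\}^\gamma\,\dd u,\label{eq:s2}
\end{align}
with constants independent of $\delta$. We derive three consequences.

First, the left side of \eqref{eq:s2} is an arbitrarily small fraction of $H_B(x)$ if $\delta$ is small. On $\{f_B>\delta\}$, replacing $x$ by $x+y$ changes the argument $x/f_B\ge x$ by at most $y/\delta$. Hence, for fixed $y>0$,
\begin{equation}\label{eq:long}
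  H_B(x+y)\sim H_B(x)\qquad\text{as $x\to\infty$, uniformly in }B .
\end{equation}

Secondly, $\{f>1/2\}$ is bounded up to a null set, by Lemma~\ref{lem:cover}(ii). The number of sets $\{f_{A_j}>1/2\}$ containing $u$ is thus almost everywhere bounded by a constant independent of $B$. Using $f_{A_j}\le f_B$ on these sets, and \eqref{eq:s2} and \eqref{eq:s1} on their complements, we get
\begin{equation}\label{eq:sum}
  \sum_jH_{A_j}(x)\lesssim H_B(x),\qquad x\ge1 .
\end{equation}

Thirdly, there is a function $\eta$, independent of $A$ and tending to zero at infinity, such that
\begin{equation}\label{eq:conv}
  \int_{(s,x-s]}H_A(x-a)\,H_A(\dd a)\le\eta(s)H_A(x),\qquad x\ge2s\ge2 .
\end{equation}
This is a uniform version of the closure of the subexponential class under bounded random scaling \cite{CS}. To prove it, put $D(s,x)=\{(a,b):a>s,\ b>s,\ a+b>x\}$. For $x\ge s\ge1$,
\[
  \PP\bigl((Z_1,Z_2)\in D(s,x)\bigr)\le\PP(Z_1+Z_2>x)-2\PP(Z_1>x)\PP(Z_2\le s),
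\]
so $\eta_0(s)=\sup_{x\ge s}(\rho\otimes\rho)(D(s,x))/\rr(x)$ tends to zero. Let $\mu_A$ be the image under $f_A$ of Lebesgue measure on $\{f_A>1/2\}$, plus a sufficiently large fixed point mass at $1/2$. The total mass of $\mu_A$ is bounded uniformly in $A$. By \eqref{eq:s1} and \eqref{eq:s2}, the tail $\widetilde H_A(x)=\int\rr(x/r)\mu_A(\dd r)$ satisfies $H_A\le\widetilde H_A\lesssim H_A$ on $[1,\infty)$.

The left side of \eqref{eq:conv} is at most $(H_A\otimes H_A)(D(s,x))$. The non-empty sections of $D(s,x)$ are open half-lines in $(1,\infty)$, so we may replace the factors by $\widetilde H_A$, one at a time. If $r_1,r_2\le1$ and $(r_1z_1,r_2z_2)\in D(s,x)$, then $(z_1,z_2)\in D(s,x/\max\{r_1,r_2\})$. We obtain the bound
\[
  \eta_0(s)\iint\bigl(\rr(x/r_1)+\rr(x/r_2)\bigr)\mu_A(\dd r_1)\mu_A(\dd r_2)\lesssim\eta_0(s)H_A(x),
\]
with a constant independent of $s$. This proves \eqref{eq:conv}.

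Now fix $y>0$ with $2p_Q(y)\le\e^{-1}$, and fix $s\ge1$. Apply \eqref{eq:upper} with $t=x-s$ and $k=\lfloor x/(s+y+c_0)\rfloor$. By \eqref{eq:s1}, $N(B)\e^{-k}=o(H_B(x))$ uniformly in $B$. With \eqref{eq:long} this gives, uniformly in $B$,
\begin{equation}\label{eq:s3}
  p_B(x)\le G(H_B(x))+o(H_B(x))+\sum_j\int_{(s,x-s]}p_{A_j}(x-a)\,H_{A_j}(\dd a).
\end{equation}
Take first $B=A$ and $s$ with $\eta(s)\le1/2$, and put $W_A(x)=\sup_{[1,x]}p_A/H_A$. By \eqref{eq:s1}, $\sup_AW_A(x)<\infty$ for each $x$. By \eqref{eq:s3} and \eqref{eq:conv}, there is $x_0$ independent of $A$ with
\[
  W_A(x)\le\max\{W_A(x_0),\,2+W_A(x)/2\},\qquad x\ge x_0 .
\]
Thus $p_A\lesssim H_A$ on $[1,\infty)$. For general $B$ and $s$, the sum in \eqref{eq:s3} is therefore at most a fixed multiple of $\eta(s)H_B(x)$, by \eqref{eq:conv} and \eqref{eq:sum}. Taking $s$ large gives the upper bound in \eqref{eq:criterion}.

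For the lower bound, fix $y$ with $q(y)\le\epsilon/2$. By \eqref{eq:long}, Lemma~\ref{lem:lower} applies at level $x+y$ with $(1-\epsilon/2)\lambda$ in place of $\lambda$, for all large $x$. Hence \eqref{eq:criterion} and \eqref{eq:uniform} hold. The last claim of the theorem follows from Lemma~\ref{lem:volume}, since necessarily $x_n\to\infty$.
\end{proof}

\section{Extremal results}\label{sec:extreme}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:frechet}}]
If \eqref{eq:frechet} holds with $b_n\to\infty$, the bound $p_{C_n}(b_n)\le N(C_n)p_Q(b_n)$ forces $N(C_n)\to\infty$.

Conversely, let $N(C_n)\to\infty$, and put $b_n=\inf\{x>0:H_{C_n}(x)\le1\}$. By Lemma~\ref{lem:H}, $b_n$ is finite and tends to infinity. For $0<\delta<1$ we have $H_{C_n}((1+\delta)b_n)\le1\le H_{C_n}((1-\delta)b_n)$. Hence \eqref{eq:Hrv} gives $H_{C_n}(b_n)\to1$, and then
\begin{equation}\label{eq:Hlimit}
  H_{C_n}(b_nx)\to x^{-\alpha},\qquad x>0 .
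\end{equation}
Theorem~\ref{thm:uniform} now yields \eqref{eq:frechet}. By convergence of types, another sequence $b_n'$ satisfies \eqref{eq:frechet} if and only if $b_n'\sim b_n$. By \eqref{eq:Hlimit} and monotonicity, this is equivalent to $H_{C_n}(b_n')\to1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:perturb}}]
Write $p_B^Y$ and $p_B^{X+Y}$ for the tails of the suprema of $Y$ and $X+Y$. For finite $B$ and $0<\delta<1$,
\[
  p_B((1+\delta)x)\,\PP(Y_0\ge-\delta x)\le p_B^{X+Y}(x)\le p_B((1-\delta)x)+N(B)p_Q^Y(\delta x).
\]
The first inequality is obtained by evaluating $Y$ at the first point where $X$ is maximal. The last term is $o(H_B(x))$ uniformly in $B$, by \eqref{eq:Y} and \eqref{eq:Hlower}. Apply \eqref{eq:criterion} at the levels $(1\pm\delta)x$ and use \eqref{eq:delta}. Since $\epsilon$ is arbitrary, $p_B^{X+Y}$ also satisfies \eqref{eq:criterion}. The proofs of Lemma~\ref{lem:criterion} and Theorem~\ref{thm:frechet} then apply unchanged.

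For the necessity, enumerate a countable subset of $Q$ that realizes the suprema of both $X$ and $Y$. Evaluate $Y$ at the first point where $X>x+y$, and $X$ at the first point where $Y>x+y$, when these points exist. Independence and inclusion--exclusion give
\[
  p_Q^{X+Y}(x)\ge p_Q(x+y)\PP(Y_0\ge-y)+p_Q^Y(x+y)\bigl(1-q(y)-p_Q(x+y)\bigr).
\]
If \eqref{eq:uniform} holds for $X+Y$, then $p_Q^{X+Y}(x)\sim p_Q(x+y)\sim H_Q(x+y)$. Letting $x\to\infty$ and then $y\to\infty$ shows that $p_Q^Y=o(H_Q)$. This implies \eqref{eq:Y} when $H_Q=O(K)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:volume}}]
The functions $r_x(s)=\rr(x/s)/\rr(x)$ are monotone on $[0,1]$ and converge to $s^\alpha$, hence uniformly. By \eqref{eq:potter}, $r_x(s)\le cs^\gamma$, and in particular $\gamma\le\alpha$. Lemma~\ref{lem:cover}(iii) gives
\[
  \abs[\Big]{\frac{H_B(x)}{\rr(x)}-\int_\Rd f_B^\alpha\,\dd u}\le N(B)\Bigl((1+4R)^d\sup_{s\in[0,1]}\abs{r_x(s)-s^\alpha}+(c+1)\int_{U_R(Q)^c}f_Q^\gamma\,\dd u\Bigr).
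\]
Since $\int f_B^\alpha\,\dd u\gtrsim N(B)$ by Lemma~\ref{lem:cover}(i), claim (i) follows by letting $x\to\infty$ and then $R\to\infty$.

In (ii) we have $N(C_n)\ge\abs{C_n}\to\infty$. By Theorem~\ref{thm:frechet}, \eqref{eq:oldlimit} is therefore equivalent to $H_{C_n}(a_n)\to1$. This follows from \eqref{eq:vanhove} by Lemma~\ref{lem:volume}. Conversely, choose $r\in(0,1)$ such that $f(u)>1/2$ for $\abs{u}<r$. Then
\[
  H_{C_n}(a_n)\ge\abs{C_n}\rr(a_n)+\abs{U_r(C_n)\setminus C_n}\,\rr(2a_n).
\]
If the left side tends to $1$, then $\abs{U_r(C_n)\setminus C_n}=o(\abs{C_n})$, and Lemma~\ref{lem:kneser} gives \eqref{eq:vanhove}.
\end{proof}

In the two remaining proofs we write $p_n=p_{nQ}$, $H_n=H_{nQ}$ and $\PH=1-\Phi_\alpha$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:converse}}]
By Lemma~\ref{lem:cover}(ii), $f$ is essentially bounded. Put $h=f^+/\norm{f^+}+f^-/\norm{f^-}$, omitting any term whose denominator is zero. Then $h\le1$ almost everywhere and $h_Q\in L^\gamma$. The integrand defining $H_B(t)$ is at most $K(t/h_B(u))$. Lemma~\ref{lem:cover}(ii) and (iii) give a constant $r$ such that, for $n>2r$, $t>0$ and $R\ge\sqrt d$,
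\begin{equation}\label{eq:cube}
  (n-2r)^dK(t)\le H_n(t)\le(n+4R)^dK(t)+n^d\int_{U_R(Q)^c}K(t/h_Q(u))\,\dd u .
\end{equation}
Consequently, for any positive sequence $(t_n)$,
\begin{equation}\label{eq:star}
  \limsup_{n\to\infty}\,\sup_{s\ge1}s^\gamma n^dK(st_n)<\infty
  \qquad\text{implies}\qquad H_n(t_n)-n^dK(t_n)\to0 .
\end{equation}

Assume (ii), and let $n^dK(a_n)\to1$. Potter's bounds and \eqref{eq:star} give $H_n(a_nx)\to x^{-\alpha}$ for $x>0$. Potter's bounds also give $H_Q=O(K)$. By Lemma~\ref{lem:apriori}, $n^dp_Q(\epsilon a_n)^2\to0$ for every $\epsilon>0$. Lemma~\ref{lem:lower} and \eqref{eq:HJ}, both with $y=\epsilon a_n$, show that all limit points of $p_n(a_nx)$ lie between $\PH(x+\epsilon)$ and $\PH(x-3\epsilon)$ when $3\epsilon<x$. This proves (i).

Now assume (i). Since $\PP(M_Q=\infty)\le\PH(x)$ for all $x$, the field is locally bounded above. We prove that $K\in\RA$ in three steps.

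\emph{Step 1: bounds on $H_n$.} There are $n_0$ and $\delta>0$ with $p_{n_0}(\delta)>0$. If $a_n\to0$ along a subsequence, then $\PH(x)\ge p_{n_0}(\delta)$ for all $x$, which is impossible. Hence $\inf_na_n>0$. For $\epsilon>0$ and large $x$ we can thus apply \eqref{eq:HJ} with $s=a_nx$ and $y=\epsilon a_nx$. The first term of the minimum gives
\[
  \liminf_{n\to\infty}H_n(a_nx)\ge\PH((1+3\epsilon)x)-4\PH(\epsilon x)^2 .
\]
As $\PH(x)\sim x^{-\alpha}$ and $\epsilon$ is arbitrary,
\begin{equation}\label{eq:A}
  \liminf_{x\to\infty}\ \liminf_{n\to\infty}\ x^\alpha H_n(a_nx)\ge1 .
\end{equation}
Since $K(t)=0$ implies $H_n(t)=0$, it follows that $K$ is positive everywhere. By \eqref{eq:cube}, $H_n(t)\to\infty$ for every $t$. Lemma~\ref{lem:lower} then gives $p_n(t)\to1$ for every $t$, and so $a_n\to\infty$.

If $0<\lambda<\limsup_nH_n(a_nx)$ and $0<\epsilon<x$, Lemma~\ref{lem:lower} with $y=\epsilon a_n$ now gives $G(\lambda)\le\PH(x-\epsilon)$. Therefore
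\begin{equation}\label{eq:B}
  \limsup_{n\to\infty}\ x^\alpha H_n(a_nx)\le1,\qquad x>0 .
\end{equation}
In particular, $n^dK(a_n)\le2$ for large $n$, by \eqref{eq:cube}.

\emph{Step 2: passing from $H_n$ to $K$.} Let $D=2^{d/\gamma}$. Suppose that $a_{2n}>Da_n$ for infinitely many $n$. Since $p_{2n}\le2^dp_n$, we then get $\PH(x)\le2^d\PH(Dx)$ for all $x$. Letting $x\to\infty$ gives $D^\alpha\le2^d$, which contradicts $\gamma<\alpha$. Hence $a_{2n}\le Da_n$ for all large $n$. For large $n$ and $D^k\le s<D^{k+1}$, $k\ge0$, it follows that
\[
  n^dK(sa_n)\le n^dK(a_{2^kn})\le2^{1-kd}\le2^{d+1}s^{-\gamma}.
\]
Thus \eqref{eq:star} applies to $t_n=a_nx$ for every $x\ge1$. In this range, \eqref{eq:A} and \eqref{eq:B} hold with $n^dK$ in place of $H_n$.

\emph{Step 3: regular variation.} Fix $\ell\ge1$ and $\epsilon\in(0,1)$. By Step~2 and the monotonicity of $K$, applied on a finite grid, there is $x_0\ge1$ such that for all large $n$,
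\[
  1-\epsilon\le x^\alpha n^dK(a_nx)\le1+\epsilon\qquad\text{for all }x\in[x_0,\ell Dx_0].
\]
For large $t$, let $n$ be the largest integer with $a_nx_0\le t$. Then $n\to\infty$ as $t\to\infty$, and $t<a_{2n}x_0\le Da_nx_0$. The last display applies to both $x=t/a_n$ and $x=\ell t/a_n$. Hence $\ell^\alpha K(\ell t)/K(t)$ eventually lies between $(1-\epsilon)/(1+\epsilon)$ and its reciprocal. This proves $K\in\RA$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:example}}]
Define
\[
  f=\sum_{k\ge1}c_k\mathbf 1_{(2^k-5/2,\,2^k-3/2)},\qquad c_k=\bigl(k(1+\log k)^2\bigr)^{-1/\alpha}.
\]
Then $f_{nQ}=\sup_kc_k\mathbf 1_{I_k}$ with $I_k=(3/2-2^k,\,n+5/2-2^k)$. The intervals $I_k$ with $2^k\ge n+1$ are pairwise disjoint, and $\int f_Q^\alpha\,\dd u\le2\sum_kc_k^\alpha<\infty$.

Consider any compound Poisson basis with positive jumps and $\rr(x)=O(x^{-\alpha})$. Since $\alpha<1$, we have $\int\min\{1,sz\}\rho(\dd z)\lesssim s^\alpha$ uniformly in $s\ge0$. The sum of $zf_Q(u)$ over the jumps $(u,z)$ is therefore almost surely finite, so the field exists and is locally bounded.

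Let
\[
  L(x)=\exp\bigl(-\sqrt{\log x}\,\max\{\sin\log\log x,0\}\bigr).
\]
The derivative of $\log L(\e^t)$ is $O(t^{-1/2})$ almost everywhere. Thus $L$ is slowly varying, and there is a finite measure $\rho$ on $(0,\infty)$ with $\rr(x)=x^{-\alpha}L(x)$ for large $x$. Let $X$ be the corresponding field. We claim that
\begin{equation}\label{eq:big}
  H_n(x)\gtrsim\frac{nx^{-\alpha}}{\log x}\qquad\text{for large $x$ and }n\le x^2 .
\end{equation}
Choose $T\in[\log x,\e^{2\pi}\log x)$ such that $\log T$ is an odd multiple of $\pi$. Then $L(z)=1$ for $T\le\log z\le\e^\pi T$. For $\e^{\alpha T}\le k\le\e^{2\alpha T}$ and large $x$ we have $T\le\log(x/c_k)\le4T$, and so $\rr(x/c_k)=x^{-\alpha}c_k^\alpha$. These $k$ satisfy $k\ge x^\alpha$, so their intervals $I_k$ are disjoint. The sum of $c_k^\alpha$ over these $k$ is asymptotic to $1/(2\alpha T)$, which proves \eqref{eq:big}.

Let $b_n$ be the constants of Theorem~\ref{thm:frechet} for $C_n=nQ$, and let $n\rr(a_n)\to1$. Define $x_j$ by $\log\log x_j=2\pi j+\pi/2$. As $a_{n+1}/a_n\to1$, there are $n_j$ with $a_{n_j}\sim x_j$. Since $n\le a_n^2$ for large $n$, \eqref{eq:big} gives
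\[
  H_{n_j}(a_{n_j})\gtrsim\frac{\exp(\sqrt{\log x_j})}{\log x_j}\to\infty .
\]
By \eqref{eq:Hlimit}, $b_{n_j}/a_{n_j}\to\infty$. This proves (i).

For (ii), let $Y\ge0$ be an independent field with the same kernel, driven by the compound Poisson basis with L\'evy measure $\rho_1=\sum_{j\ge1}\rr(x_j)\delta_{x_j}$. The tail of $\rho_1$ is $O(V)$, where $V(x)=x^{-\alpha}\exp(-\sqrt{\log x})$. We have $V(x/s)\le s^\alpha V(x)$ for $0<s\le1\le x$, and $f_Q\in L^\alpha$. Lemma~\ref{lem:apriori} therefore applies to $Y$ and gives $p_Q^Y=O(V)$.

Since $n\rr(b_n)\le H_n(b_n)\to1$, we have $n\le b_n^2$ for large $n$. Then \eqref{eq:big} yields $n\lesssim b_n^\alpha\log b_n$. Consequently $np_Q^Y(\epsilon b_n)\to0$ for every $\epsilon>0$, and
\[
  b_n^{-1}\sup_{v\in nQ}(X_v+Y_v)\Rightarrow\Phi_\alpha .
\]
The field $X+Y$ has kernel $f$ and L\'evy measure $\rho+\rho_1$. At $x_j$ the tail of this measure drops by a factor tending to $2$, which is impossible for a monotone regularly varying function.
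\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} D.B.H. Cline, G. Samorodnitsky, Subexponentiality of the product of independent random variables, Stochastic Process. Appl. 49 (1994) 75--98.

\bibitem{EGV} P. Embrechts, C.M. Goldie, N. Veraverbeke, Subexponentiality and infinite divisibility, Z. Wahrsch. Verw. Gebiete 49 (1979) 335--347.

\bibitem{EKM} P. Embrechts, C. Kl\"uppelberg, T. Mikosch, Modelling Extremal Events for Insurance and Finance, Springer, 1997.

\bibitem{Fasen05} V. Fasen, Extremes of regularly varying L\'evy-driven mixed moving average processes, Adv. in Appl. Probab. 37 (2005) 993--1014.

\bibitem{Fasen06} V. Fasen, Extremes of subexponential L\'evy driven moving average processes, Stochastic Process. Appl. 116 (2006) 1066--1087.

\bibitem{GKS} D. Grahovac, P. Kevei, O. Sauri, Path properties of L\'evy driven mixed moving average processes, arXiv:2602.01735, 2026.

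\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables, Studia Math. 52 (1974) 159--186.

\bibitem{JMRS} M. Jacobsen, T. Mikosch, J. Rosi\'nski, G. Samorodnitsky, Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws, Ann. Appl. Probab. 19 (2009) 210--242.

\bibitem{Kneser} M. Kneser, \"Uber den Rand von Parallelk\"orpern, Math. Nachr. 5 (1951) 241--251.

\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.

\bibitem{PW} R. Passeggeri, O. Wintenberger, Extremes for stationary regularly varying random fields over arbitrary index sets, arXiv:2202.10751, 2022.

\bibitem{RR} B.S. Rajput, J. Rosi\'nski, Spectral representations of infinitely divisible processes, Probab. Theory Related Fields 82 (1989) 451--487.

\bibitem{RS} A. R{\o}nn-Nielsen, M. Stehr, Extremes of L\'evy-driven spatial random fields with regularly varying L\'evy measure, Stochastic Process. Appl. 150 (2022) 19--49. Statements are numbered as in arXiv:2201.00678.

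\bibitem{Rootzen} H. Rootz\'en, Extremes of moving averages of stable processes, Ann. Probab. 6 (1978) 847--869.

\bibitem{RosSam} J. Rosi\'nski, G. Samorodnitsky, Distributions of subadditive functionals of sample paths of infinitely divisible processes, Ann. Probab. 21 (1993) 996--1014.

\bibitem{Roy} P. Roy, Nonsingular group actions and stationary S$\alpha$S random fields, Proc. Amer. Math. Soc. 138 (2010) 2195--2202.

\bibitem{Sam1} G. Samorodnitsky, Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes, Ann. Probab. 32 (2004) 1438--1468.

\bibitem{Sam2} G. Samorodnitsky, Maxima of continuous-time stationary stable processes, Adv. in Appl. Probab. 36 (2004) 805--823.

\bibitem{SR} M. Stehr, A. R{\o}nn-Nielsen, Extremes of subexponential L\'evy-driven random fields in the Gumbel domain of attraction, Extremes 25 (2022) 79--105.

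\end{thebibliography}
\end{document}
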